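\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Card}{Card}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Supports of supersingular eigenvectors]{Supports of supersingular eigenvectors, Ihara's theorem and power residues of Legendre invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a function on the supersingular elliptic curves in characteristic $N$, with values in any field. If it is an eigenvector of $T_\ell$ with non-zero eigenvalue, we show that it is non-zero on a proportion of the curves bounded below in terms of $\ell$ alone. It follows that the higher Eisenstein elements are far from constant, and that Ihara's non-splitting theorem holds with a positive proportion for cyclic coverings of odd prime degree.

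We also determine the group generated by the ratios of the pairs $(\lambda,1-\lambda)$, for $\lambda$ supersingular, and prove four conjectures of Lecouturier on these invariants.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix a prime $N\geq 5$ and put $\F=\F_{N^2}$. When a prime $p$ divides the numerator of $\frac{N-1}{12}$, the cuspidal Hecke algebra of weight $2$ and level $\Gamma_0(N)$ has an Eisenstein completion at $p$. Mazur \cite{Mazur} raised the problem of understanding its $\Z_p$-rank $g_p$.

Merel \cite{Merel} found a criterion for $g_p\geq 2$. Lecouturier \cite{Lec} found one for $g_p\geq 3$, by attaching to a Hecke module a chain $e_0,\dots,e_{g_p}$ of \emph{higher Eisenstein elements}. Other approaches are due to Wake and Wang-Erickson \cite{WWE} and to Lang, M\"uller and Palvannan \cite{LMP}. In the supersingular module of level $\Gamma(2)$, Lecouturier wrote down Eisenstein elements whose coefficients are discrete logarithms of modular units. He conjectured that they never vanish modulo $p$, and proved it when $2$ is not a $p$th power modulo $N$.

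We prove these conjectures in a stronger form: a positive proportion of the coefficients are non-zero, with an absolute constant. This comes from a general property of Hecke eigenvectors, valid over every field.

We have not been able to advance Mazur's problem itself. Nothing below gives a new criterion for $g_p$ or describes its distribution, and our results are narrower in scope than those of \cite{Lec}.

\subsection{The supersingular module}
Let $S$ be the set of supersingular elliptic curves over $\overline{\F}_N$, up to isomorphism, and let $w_E=\frac12\Card(\Aut(E))$. By Eichler's mass formula,
$$\mu(E)=\frac{12}{(N-1)\cdot w_E}$$
is a probability measure on $S$. For a prime $\ell\neq N$ and a function $f$ on $S$, put $(T_\ell f)(E)=\sum_C f(E/C)$, where $C$ runs through the subgroups of order $\ell$ of $E$.

\begin{thm}\label{main}
For every prime $\ell$ there is an explicit $c_\ell>0$ with the following property. Let $N\neq \ell$, let $k$ be a field, and let $f:S\to k$ be a non-zero function such that $T_\ell f=a\cdot f$ with $a\in k^\times$. Then
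$$\mu\left(\{E\in S,\ f(E)\neq 0\}\right)\geq c_\ell .$$
One can take $c_2=8\cdot 10^{-5}$ and $c_3=4\cdot 10^{-6}$.
\end{thm}

Let $\bullet$ be the pairing on $\F_p[S]$ for which the classes $[E]$ are orthogonal and $[E]\bullet[E]=w_E$. The element $e_0$ satisfies $e_0\bullet[E]=1$ for all $E$. The other higher Eisenstein elements stay away from the constants.

\begin{corr}\label{higher}
Let $p\geq 5$ be a prime dividing $N-1$, and let $1\leq i\leq g_p$. For all $b\in\F_p$, we have
$$\mu\left(\{E\in S,\ e_i\bullet[E]\neq b\}\right)\geq 4^{-i}\cdot c_2 .$$
\end{corr}

\subsection{Coverings of modular curves}
Let $r\geq 3$ be prime to $N$. The modular curve $X(r)$ has a model $X_r$ over $\F$ on which every supersingular point is rational (see section \ref{coverings}). Ihara \cite{Ihara} proved that these points cannot all split in a non-trivial connected \'etale covering of $X_r$. For cyclic coverings of odd prime degree, we show that a positive proportion of them do not split.

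\begin{thm}\label{quantihara}
Let $r\geq 3$ and let $p$ be an odd prime. There is $c(r,p)>0$ such that the following holds for every $N$ not dividing $rp$. Let $Y\to X_r$ be a geometrically connected \'etale covering over $\F$, Galois with group $\Z/p\Z$. Then each element of $\Z/p\Z$ is the Frobenius of a proportion at most $1-c(r,p)$ of the supersingular points of $X_r$.
\end{thm}

\subsection{Legendre invariants}
Let $m=\frac{N-1}{2}$ and let $H(X)=\sum_{i=0}^m\binom{m}{i}^2X^i\in\F_N[X]$ be the Hasse polynomial. Its set of roots $L$ is contained in $\F$ and has $m$ elements. They are the $\lambda$ for which $y^2=x(x-1)(x-\lambda)$ is supersingular, and $L$ is stable under $\lambda\mapsto 1-\lambda$.

Two power residue laws are known. For all $\lambda\in L$,
\begin{equation}\label{known}
-\lambda\in(\F^\times)^8\qquad\text{and}\qquad \frac{\lambda(1-\lambda)}{2}\in(\F^\times)^3 .
\end{equation}
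The first is due to Auer and Top \cite[Proposition 3.1]{AT}. The second is \cite[Proposition 3.23]{Lec}, where it is deduced from a theorem of Morton. There are no other laws of this kind.

\begin{thm}\label{relations}
Let $G\subset\F^\times\times\F^\times$ be the subgroup generated by the pairs $\left(\frac{\lambda}{\lambda'},\frac{1-\lambda}{1-\lambda'}\right)$, for $\lambda,\lambda'\in L$. Then $G$ has index $192$. It consists of the $(x,y)$ such that $x$ and $y$ are eighth powers and $xy$ is a cube.
\end{thm}

\begin{thm}\label{proportion}
Let $n$ be an odd divisor of $N^2-1$. Let $a,b\in\Z$, and assume that $n$ does not divide both $3a$ and $a-b$. Then for every $c\in\F^\times$,
$$\Card\left\{\lambda\in L,\ \lambda^a(1-\lambda)^b\notin c\cdot(\F^\times)^n\right\}\geq 2\cdot 10^{-6}\cdot(N-1).$$
\end{thm}

\begin{corr}\label{conjectures}
Conjectures 3.21 (ii), 3.22 (i) and 3.27 of \cite[\S\S 3.7, 3.8]{Lec} hold. In particular, for every odd Eisenstein prime $p$, Lecouturier's Eisenstein elements $e_0^0$ and $e_0^1$ are non-zero modulo $p$.
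\end{corr}

Our last result is independent of the previous ones. It is a short consequence of a congruence of Baker \cite{Baker}, and it settles \cite[Conjecture 3.20]{Lec}.

\begin{thm}\label{hasse}
For all $\lambda\in L$, we have
$$\left(\lambda(1-\lambda)H'(\lambda)\right)^{N-1}=(-1)^{\frac{N+1}{2}}.$$
If $N\equiv 1$ modulo $4$, then $H'(\lambda)$ is a non-square of $\F^\times$ for every $\lambda\in L$.
\end{thm}

\subsection{Comparison with earlier work}
For complex eigenvectors of regular graphs of logarithmic girth, Brooks and Lindenstrauss \cite{BL} bound the support from below by a power of the number of vertices. A spectral gap does not suffice to make this bound linear. Indeed, Alon, Ganguly and Srivastava \cite{AGS} construct $(q+1)$-regular graphs with second eigenvalue at most $\frac{3}{\sqrt2}\sqrt q$ and with eigenvectors of very small support. Our proof uses the exact Ramanujan bound $2\sqrt q$.

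The method is adapted from Kahale's work on vertex expansion \cite{Kahale}, where a test function depending on the distance to a set is used. The eigenvalue equation away from the support places the support exactly at Kahale's threshold. The new observation is that the equation on the support, when the eigenvalue is non-zero, pushes it strictly beyond that threshold. Only the support enters the argument, which is why an archimedean bound controls eigenvectors in characteristic $p$.

\section{The formalism of closed subsets}

\subsection{Combinatorial setting}
Let $q\geq 2$ be an integer. Let $V$ be a finite set with a probability measure $\mu$ giving positive mass to each point. Let $A=(A_{vw})$ be a matrix of non-negative integers, acting on functions by $(Af)(v)=\sum_w A_{vw}f(w)$. We make three hypotheses.
\begin{enumerate}
\item[(H1)] Each row of $A$ has sum $q+1$.
\item[(H2)] We have $\mu(v)A_{vw}=\mu(w)A_{wv}$ for all $v,w\in V$.
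\item[(H3)] We have $\langle A\phi,\phi\rangle\leq 2\sqrt q\cdot\langle\phi,\phi\rangle$ for every real function $\phi$ of mean zero, the scalar product being that of $L^2(\mu)$.
\end{enumerate}
Put $s=\sqrt q$. Separating a real function $\phi$ into its mean and a function of mean zero, we get
\begin{equation}\label{upper}
\langle (A-2s)\phi,\phi\rangle\leq (s-1)^2\cdot\left(\int\phi\,d\mu\right)^2 .
\end{equation}

For $\Omega\subset V$ and $v\in V$, let $n_\Omega(v)=\sum_{w\in\Omega}A_{vw}$. We say that $\Omega$ is \emph{closed} if
$$n_\Omega(v)\geq 1\ \text{ for } v\in\Omega,\qquad\text{and}\qquad n_\Omega(v)\neq 1\ \text{ for } v\notin\Omega .$$

\begin{thm}\label{closed}
Let $R$ be an integer larger than $R_0=\frac{(2s-1)(s+1)}{s-1}$. Put
$$\alpha=\frac{q+1}{2s}+\frac{q-1}{2sR},\qquad K=\alpha+\frac q2+\frac{q-1}{2R}\sum_{i=1}^{R-1}(R-i)s^i .$$
Every non-empty closed subset $\Omega$ of $V$ satisfies
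$$\mu(\Omega)\geq\frac{\alpha}{2sK^2}\cdot\left(1-\frac{R_0}{R}\right).$$
\end{thm}

\begin{proof}
Join $v$ and $w$ when $A_{vw}>0$. This relation is symmetric by (H2). Let $V_j$ be the set of points at distance $j$ from $\Omega$, and let $\delta=\mu(\Omega)$. Among the $q+1$ edges leaving a point $v$, counted with multiplicity:
\begin{itemize}
\item at least one ends in $V_0$, if $v\in V_0$;
\item at least two end in $V_0$, if $v\in V_1$;
\item at least one ends in $V_{j-1}$, if $v\in V_j$ with $j\geq 2$.
\end{itemize}
The first two assertions hold because $\Omega$ is closed.

We first bound the mass of $V_j$. By (H2),
$$\sum_{v\in V_j}\mu(v)\sum_{w\in V_{j+1}}A_{vw}=\sum_{w\in V_{j+1}}\mu(w)\sum_{v\in V_j}A_{wv}.$$
This gives $2\mu(V_1)\leq q\delta$, then $\mu(V_2)\leq (q-1)\mu(V_1)$, and $\mu(V_{j+1})\leq q\mu(V_j)$ for $j\geq2$. Hence
\begin{equation}\label{mass}
\mu(V_1)\leq\frac q2\cdot\delta,\qquad \mu(V_j)\leq\frac{(q-1)q^{j-1}}{2}\cdot\delta\quad(j\geq 2).
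\end{equation}

Define $\phi_0=\alpha$,
$$\phi_j=s^{1-j}\cdot\frac{R+1-j}{R}\qquad(1\leq j\leq R+1),$$
and $\phi_j=0$ for $j>R+1$. Since $\alpha\geq 1=\phi_1$, this sequence is non-increasing. Let $\phi$ be the function equal to $\phi_j$ on $V_j$, and to $0$ outside the union of the $V_j$. By (\ref{mass}),
\begin{equation}\label{mean}
0\leq\int\phi\,d\mu\leq K\delta .
\end{equation}

We now bound $A\phi$ from below. An edge leaving $V_j$ ends at distance at most $j+1$ from $\Omega$. If $v\in V_j$ with $2\leq j\leq R$, then
$$(A\phi)(v)\geq\phi_{j-1}+q\phi_{j+1}=2s\phi_j .$$
If $v\in V_1$, then
$$(A\phi)(v)\geq 2\alpha+(q-1)\phi_2=\frac{q+1}{s}+\frac{q-1}{sR}+\frac{q-1}{s}\left(1-\frac1R\right)=2s\phi_1 .$$
If $v\in V_0$, then $(A\phi)(v)\geq\alpha+q$, so that
$$\left((A-2s)\phi\right)(v)\geq q-(2s-1)\alpha=\frac{(s-1)^2}{2s}\left(1-\frac{R_0}{R}\right).$$
The function $\phi$ vanishes at all other points. Therefore
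$$\langle(A-2s)\phi,\phi\rangle\geq\alpha\cdot\frac{(s-1)^2}{2s}\left(1-\frac{R_0}{R}\right)\cdot\delta .$$
By (\ref{upper}) and (\ref{mean}), the left-hand side is at most $(s-1)^2K^2\delta^2$. We conclude by dividing by $(s-1)^2K^2\delta$.
\end{proof}

For each $q$, we fix a constant $c_q>0$ not exceeding the bound of Theorem \ref{closed} for some $R$. In two cases we need its value.
\begin{itemize}
\item For $q=2$ we have $R_0=5+4\sqrt2$. Taking $R=12$ gives $\frac{\alpha}{2s}=\frac{37}{96}$, $1-\frac{R_0}{R}>0.11$ and $K<22.1$. We can take $c_2=8\cdot10^{-5}$.
\item For $q=3$ we have $R_0=4+3\sqrt3$. Taking $R=10$ gives $\frac{\alpha}{2s}=\frac{7}{20}$, $1-\frac{R_0}{R}>0.08$ and $K<79$. We can take $c_3=4\cdot10^{-6}$.
\end{itemize}

\subsection{Generalized eigenvectors}

\begin{corr}\label{general}
Let $M$ be an abelian group and let $a$ be an injective endomorphism of $M$. Let $f:V\to M$ be a non-zero function such that $(A-a)^{i+1}f=0$, with $i\geq0$. Then
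$$\mu(\Supp f)\geq (q+2)^{-i}\cdot c_q .$$
\end{corr}

\begin{proof}
Assume first that $i=0$, and let $\Omega=\Supp f$. If $v\in\Omega$, then $(Af)(v)=a(f(v))\neq0$, so $n_\Omega(v)\geq1$. If $v\notin\Omega$ and $n_\Omega(v)=1$, then $(Af)(v)=f(w)\neq 0$ for some $w\in\Omega$, whereas $a(f(v))=0$. Thus $\Omega$ is closed, and Theorem \ref{closed} applies.

In general, let $j\leq i$ be maximal such that $(A-a)^jf\neq0$. By the first case, the support of $(A-a)^jf$ has mass at least $c_q$. For any function $h$, the support of $(A-a)h$ lies within distance $1$ of $\Supp h$. By (H1) and (H2), its mass is at most $(q+2)\cdot\mu(\Supp h)$. Applying this $j$ times gives the result.
\end{proof}

\subsection{The case of isogeny graphs}\label{graphs}
Let $r\geq1$ be prime to $N$. Let $S_r$ be the set of supersingular elliptic curves over $\overline{\F}_N$ equipped with a basis of their $r$-torsion of prescribed Weil pairing, up to isomorphism. Thus $S_1=S$ and $S_2=L$. We give $S_r$ the probability measure inversely proportional to the number of automorphisms. It is uniform when $r\geq2$.

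Let $\ell\nmid rN$ be a prime with $\ell\equiv1$ modulo $r$. Then $T_\ell$ acts on the functions on $S_r$, and (H1) holds with $q=\ell$. Hypothesis (H2) follows by passing to dual isogenies, since $\ell$ acts trivially on the $r$-torsion.

Hypothesis (H3) is the Ramanujan property of these graphs. The eigenvalues of $T_\ell$ on the functions of mean zero occur in the weight $2$ cusp forms of level $\Gamma(r)\cap\Gamma_0(N)$. By the theorem of Eichler, Shimura and Igusa, their absolute value is at most $2\sqrt\ell$. See \cite{Pizer} for $r=1$, and \cite{CL} for general level structures.

\section{The supersingular module}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Corollary \ref{general} with $V=S$, $A=T_\ell$, $M=k$ and $i=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Let $\tilde I$ be the Eisenstein ideal. It contains $T_2-3$. By \cite[Theorem 2.1]{Lec}, the element $e_i$ is killed by $\tilde I^{i+1}$, and $\tilde I^i\cdot e_i=\F_p\cdot e_0$. Since $i\geq 1$ and $\tilde I$ kills $e_0$, we have $e_i\neq b\cdot e_0$.

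Let $f(E)=(e_i-b\cdot e_0)\bullet[E]=e_i\bullet[E]-b$. The pairing is perfect and Hecke-equivariant, so $f\neq0$ and $(T_2-3)^{i+1}f=0$. As $3$ is invertible in $\F_p$, Corollary \ref{general} applies with $q=2$.
\end{proof}

\section{Coverings of modular curves}\label{coverings}

\subsection{Ihara's theorem}
Let $r\geq2$ be prime to $N$. Let $W_r$ be the \'etale group scheme over $\F$ with group of points $(\Z/r\Z)^2$, on which Frobenius acts by $-N$. Fix an isomorphism $\wedge^2W_r\simeq\mu_r$. Let $X_r$ be the compactified coarse moduli space of elliptic curves $E$ with a symplectic isomorphism $W_r\simeq E[r]$.

The curve $X_r$ is a form of $X(r)$. It is Galois over the $j$-line with group $\SL_2(\Z/r\Z)/\pm1$, and $X_2$ is the $\lambda$-line. Each supersingular curve has a model over $\F$ whose Frobenius endomorphism is $-N$. Hence all the points of $S_r$ are rational on $X_r$, and so are all the subgroups of the corresponding curves.

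\begin{thm}[Ihara \cite{Ihara}]\label{ihara}
Let $r\geq3$. A connected finite \'etale covering of $X_r$ in which every point of $S_r$ splits completely has degree $1$.
\end{thm}

\subsection{Proof of Theorem \ref{quantihara}}
Let $J(r)$ be the Jacobian of $X(r)$ over $\Q(\zeta_r)$. Choose two primes, not dividing $rp$, which split completely in $\Q(\zeta_{rp},J(r)[p])$. They depend only on $r$ and $p$. Let $\ell$ be one of them which is different from $N$. We have $\ell\equiv1$ modulo $rp$.

By the Eichler--Shimura relation, $T_\ell$ acts on $J(r)[p]$ as $\Frob_\ell+\ell\cdot\Frob_\ell^{-1}$, that is, as $2$. Since $X(r)$ has good reduction at $N$ and $N\neq p$, the operator $T_\ell$ also acts as $2$ on $H^1(X_r\otimes\overline{\F}_N,\Z/p\Z)$.

For $v\in H^1(X_r,\Z/p\Z)$, define $f_v:S_r\to\Z/p\Z$ by $f_v(x)=v(\Frob_x)$. The $\ell+1$ points of the correspondence $T_\ell$ above a point of $S_r$ are rational, so
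$$f_{T_\ell v}=T_\ell f_v .$$
Consider the exact sequence
$$0\to H^1(\F,\Z/p\Z)\to H^1(X_r,\Z/p\Z)\to H^1(X_r\otimes\overline{\F}_N,\Z/p\Z).$$
It shows that $(T_\ell-2)v$ comes from $H^1(\F,\Z/p\Z)$. Thus $(T_\ell-2)f_v$ is constant. Constant functions are killed by $T_\ell-2$, because $\ell+1\equiv2$ modulo $p$. Hence, for every $b\in\Z/p\Z$,
$$(T_\ell-2)^2(f_v-b)=0 .$$

Take for $v$ the class of $Y$, and let $v_b\in H^1(\F,\Z/p\Z)$ be the class sending Frobenius to $b$. Since $Y$ is geometrically connected, $v-v_b\neq 0$. By Theorem \ref{ihara}, the function $f_{v-v_b}=f_v-b$ is non-zero. As $p$ is odd, Corollary \ref{general} applies with $a=2$ and $i=1$. It gives
$$\mu\left(\{x\in S_r,\ f_v(x)\neq b\}\right)\geq\frac{c_\ell}{\ell+2}.$$
We take for $c(r,p)$ the smaller of the two possible values of the right-hand side. \qed

\begin{rem}
The argument does not cover $p=2$, since the eigenvalue $2$ then vanishes. It also does not give the equidistribution of the Frobenius elements.
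\end{rem}

\section{Legendre invariants}

\subsection{Multiplicative relations}

\begin{lem}\label{ab}
Let $n\geq1$, and let $\Gamma$ be the quotient by $\pm1$ of the kernel of $\SL_2(\Z/2n\Z)\to\SL_2(\Z/2\Z)$. The abelianization of $\Gamma$ has order at most $192$.
\end{lem}

\begin{proof}
The group $\Gamma$ is a quotient of $\Gamma(2)/\pm1$. It is therefore generated by
$$U=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad U'=\begin{pmatrix}1&0\\2&1\end{pmatrix},$$
whose orders divide $n$. Let $u\in(\Z/2n\Z)^\times$. The diagonal matrix with entries $u,u^{-1}$ lies in $\Gamma$ and conjugates $U$ to $U^{u^2}$. Its inverse conjugates $U'$ to $U'^{u^2}$. A divisor of $n$ modulo which every unit has square $1$ divides $24$. Hence $\Gamma^{\mathrm{ab}}$ is a quotient of $(\Z/24\Z)^2$, and its $2$-part has order at most $64$.

Let $n'$ be the odd part of $n$. The kernel in the statement is the product of a $2$-group and of $\SL_2(\Z/n'\Z)$. The $3$-part of $\Gamma^{\mathrm{ab}}$ is thus a quotient of $\SL_2(\Z)^{\mathrm{ab}}=\Z/12\Z$, and has order at most $3$.
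\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
Let $G_0$ be the group of $(x,y)$ such that $x$ and $y$ are eighth powers and $xy$ is a cube. It has index $192$ in $\F^\times\times\F^\times$, since $24$ divides $N^2-1$. By (\ref{known}), applied to $\lambda$ and to $1-\lambda$, we have $G\subset G_0$. It remains to show that $G$ has index at most $192$.

Let $n=N^2-1$. The homomorphisms $\F^\times\times\F^\times\to\F^\times$ are the maps $(x,y)\mapsto x^ay^b$, with $(a,b)\in(\Z/n\Z)^2$. By duality, the index of $G$ is the order of the group $\mathcal U$ of those $(a,b)$ for which $u=\lambda^a(1-\lambda)^b$ is constant on $L$.

Let $(a,b)\in\mathcal U$, lifted to $\Z^2$, and let $c$ be the value of $u$ on $L$. The map $X_{2n}\to X_2$ has ramification index $n$ at every cusp. Hence the divisor of $u$ on $X_{2n}$ is divisible by $n$. Since $n$ is prime to $N$, adjoining an $n$th root of $u/c$ defines an \'etale covering of $X_{2n}$. At a supersingular point we have $u/c=1$, and $\F$ contains the $n$th roots of unity, so this point splits completely. By Theorem \ref{ihara}, $u/c$ is an $n$th power in $\F(X_{2n})$.

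Thus $\overline{\F}_N(X_{2n})$ contains the $n$th roots of $\lambda^a(1-\lambda)^b$ for all $(a,b)\in\mathcal U$. By Kummer theory, these roots generate an abelian extension of $\overline{\F}_N(\lambda)$ of degree $\Card(\mathcal U)$. The Galois group of $X_{2n}\to X_2$ is the group $\Gamma$ of Lemma \ref{ab}. Hence $\Card(\mathcal U)\leq192$.
\end{proof}

\subsection{Non-vanishing of the Eisenstein elements}

\begin{proof}[Proof of Theorem \ref{proportion}]
Let $M=\F^\times/(\F^\times)^n$, written additively. Let $f(\lambda)\in M$ be the class of $c^{-1}\lambda^a(1-\lambda)^b$.

We first check that $f\neq0$. Otherwise $x^ay^b$ would be an $n$th power for all $(x,y)\in G$. Let $\gamma$ be a generator of $\F^\times$. By Theorem \ref{relations}, $G$ contains $(\gamma^{24},1)$ and $(\gamma^8,\gamma^{-8})$. Thus $n$ would divide $24a$ and $8(a-b)$. As $n$ is odd, this contradicts our assumption.

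Let $\lambda_1,\dots,\lambda_4$ be the invariants of the four curves $3$-isogenous to the curve of invariant $\lambda$, with the induced level $2$ structures. The modular equation of degree $3$ gives
$$\prod_{i=1}^4\lambda_i=\lambda^4\qquad\text{and}\qquad\prod_{i=1}^4(1-\lambda_i)=(1-\lambda)^4$$
(see \cite[Lemma 3.8]{Lec}). Hence $T_3f=4f$. Multiplication by $4$ is injective on $M$. By Corollary \ref{general} and section \ref{graphs} with $r=2$, the support of $f$ has at least $c_3\cdot\frac{N-1}{2}$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conjectures}]
Let $p$ be an odd prime dividing the numerator of $\frac{N-1}{12}$, and let $\log:\F^\times\to\Z/p\Z$ be a surjective homomorphism. Modulo $p$, we have $e_0^0=\sum_{\lambda\in L}\log(\lambda)\cdot[\lambda]$. Theorem \ref{proportion} with $(a,b,c,n)=(1,0,1,p)$ shows that some $\lambda\in L$ is not a $p$th power. This proves Conjectures 3.21 (ii) and 3.22 (i), and shows that $e_0^0\neq0$.

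For $p\geq5$, the coefficient of $e_0^1$ at $[\lambda]$ is $\log\frac{1-\lambda}{16\lambda^2}$. We apply Theorem \ref{proportion} with $(a,b,c,n)=(-2,1,16,p)$.

For $p=3$, this coefficient is the logarithm of a cube root of $\frac{1-\lambda}{16\lambda^2}$. It is non-zero whenever $\frac{1-\lambda}{16\lambda^2}$ is not a ninth power. Here $9$ divides $N-1$, and we apply Theorem \ref{proportion} with $(a,b,c,n)=(-2,1,16,9)$.

In every case, at least $2\cdot10^{-6}\cdot(N-1)$ coefficients are non-zero. This proves Conjecture 3.27.
\end{proof}

\subsection{The derivative of the Hasse polynomial}
We work with modular forms modulo $N$. Let $E_k$ be the Eisenstein series of level $1$ and weight $k$ with constant term $1$, and let $\Delta$ be the discriminant form. Let $\partial$ be the derivation acting in weight $k$ by $\frac{6}{\pi i}\frac{d}{d\tau}-kE_2$. We use two published congruences:
\begin{equation}\label{SD}
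\partial E_{N-1}\equiv E_{N+1}\quad\text{modulo }N
\end{equation}
(Serre and Swinnerton-Dyer, see \cite{SD}), and
\begin{equation}\label{baker}
E_{N+1}^{N-1}\equiv-\left(\frac{-1}{N}\right)\cdot\Delta^{\frac{N^2-1}{12}}\quad\text{modulo }(N,E_{N-1})
\end{equation}
(Baker \cite{Baker}).

\begin{proof}[Proof of Theorem \ref{hasse}]
Let $t=\theta_3^4$, where $\theta_3=\sum_{n\in\Z}e^{\pi in^2\tau}$. This is a form of weight $2$ and level $\Gamma(2)$ without zeros outside the cusps. We have the classical formulas
$$\partial\lambda=6\lambda(1-\lambda)\cdot t,\qquad\Delta=\left(\frac{\lambda(1-\lambda)}{16}\right)^2\cdot t^6 .$$
Modulo $N$, the quotient $E_{N-1}/t^m$ is a polynomial in $\lambda$ of degree at most $m$, with constant term $1$. It vanishes on $L$, because $E_{N-1}$ is the Hasse invariant. Hence $E_{N-1}=H(\lambda)\cdot t^m$.

Let $\lambda\in L$ and $\beta=\lambda(1-\lambda)H'(\lambda)$. By (\ref{SD}), the value of $E_{N+1}/t^{m+1}$ at $\lambda$ is $6\beta$. Since $6^{N-1}=1$ in $\F$, the congruence (\ref{baker}) becomes
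$$\beta^{N-1}=(-1)^{\frac{N+1}{2}}\cdot\left(\frac{\lambda(1-\lambda)}{16}\right)^{\frac{N^2-1}{6}} .$$
By (\ref{known}), the element $\frac{\lambda(1-\lambda)}{16}$ is both a square and a cube in $\F^\times$. The last factor is therefore $1$, which proves the first assertion.

If $N\equiv1$ modulo $4$, then $\beta^{N-1}=-1$ and $\frac{N+1}{2}$ is odd. Thus $\beta^{\frac{N^2-1}{2}}=-1$, and $\beta$ is not a square. As $\lambda(1-\lambda)$ is a square, $H'(\lambda)$ is not.
\end{proof}

\section{Summary of the results}

The table lists the functions treated above. The last column is a lower bound for the proportion of points at which the function differs from any given value.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Function & Set & Operator & Proportion\\ \hline
$e_i\bullet[E]$, for $p\geq5$ and $1\leq i\leq g_p$ & $S$ & $T_2$ & $8\cdot10^{-5}\cdot4^{-i}$\\ \hline
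Coefficients of $e_0^0$ and $e_0^1$ modulo an odd $p$ & $L$ & $T_3$ & $4\cdot10^{-6}$\\ \hline
Frobenius in a covering as in Theorem \ref{quantihara} & $S_r$ & $T_\ell$ & $c(r,p)$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AGS} N. Alon, S. Ganguly and N. Srivastava, \emph{High-girth near-Ramanujan graphs with localized eigenvectors}, Israel J. Math. 246 (2021).

\bibitem{AT} R. Auer and J. Top, \emph{Legendre elliptic curves over finite fields}, J. Number Theory 95 (2002).

\bibitem{Baker} A. Baker, \emph{A supersingular congruence for modular forms}, Acta Arith. 86 (1998).

\bibitem{BL} S. Brooks and E. Lindenstrauss, \emph{Non-localization of eigenfunctions on large regular graphs}, Israel J. Math. 193 (2013).

\bibitem{CL} G. Codogni and G. Lido, \emph{Spectral theory of isogeny graphs}, arXiv:2308.13913.

\bibitem{Ihara} Y. Ihara, \emph{On modular curves over finite fields}, in Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford University Press, 1975.

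\bibitem{Kahale} N. Kahale, \emph{Eigenvalues and expansion of regular graphs}, J. ACM 42 (1995).

\bibitem{LMP} J. Lang, K. M\"uller and B. Palvannan, \emph{A new perspective on the rank of Mazur's Eisenstein Hecke algebra}, arXiv:2605.04195.

\bibitem{Lec} E. Lecouturier, \emph{Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras}, Invent. Math. 223 (2021). Statements are numbered as in the preprint arXiv:1709.09114.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Merel} L. Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. 477 (1996).

\bibitem{Pizer} A. Pizer, \emph{Ramanujan graphs and Hecke operators}, Bull. Amer. Math. Soc. 23 (1990).

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, 1973.

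\bibitem{WWE} P. Wake and C. Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. 169 (2020).

\end{thebibliography}

\end{document}
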